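\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}\newcommand{\bA}{\mathbb A}
\newcommand{\cA}{\mathcal A}\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}\newcommand{\fN}{\mathfrak N}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\RHom}{RHom}
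\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Coh}{Coh}

\title{Cohomology rings of the moduli spaces of triples and chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective curve of genus $g\geq2$. We give
a complete set of relations for the rational cohomology rings of the
compact moduli spaces of stable holomorphic triples on $X$, for all
ranks and all values $\sigma\geq 2g-2$ of the stability parameter. The
relations are vanishing statements for Chern classes, as in Mumford's
conjecture for bundles. The result holds for chains of any length, and
so it applies to every component of the fixed locus of $\CC^*$ on the
moduli space of Higgs bundles of coprime rank and degree.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $X$ of genus $g\geq2$. All
cohomology has rational coefficients. Atiyah and Bott \cite{AB} showed
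that the cohomology ring of the moduli space of stable bundles of
coprime rank and degree is generated by the K\"unneth components of the
Chern classes of a universal bundle. Mumford obtained relations among
them from the vanishing of the Chern classes of certain vector bundles
above their ranks, and conjectured that in rank $2$ there are no others.
Kirwan \cite{Ki} proved this, and Earl and Kirwan \cite{EK} found a
complete set of relations of this kind in every rank.

A \emph{holomorphic chain} is a sequence $E=(E_r\to\dots\to E_1\to E_0)$
of maps between vector bundles on $X$. Fix the ranks $n_i>0$, the degrees
$d_i$, and real numbers $\tau_i$ with $\sum(d_i-\tau_in_i)=0$. The chain
is \emph{stable} if
$$
 \theta(E')=\sum_i(\deg E'_i-\tau_i\rk E'_i)<0
$$
for all subchains $0\neq E'\subsetneq E$, and \emph{semistable} if the
weak inequality holds. Let $\cN_\tau$ be the moduli space of stable
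chains. For $r=1$ these are the moduli spaces of \emph{triples}, with
parameter $\sigma=\tau_0-\tau_1$, and for $n_1=1$ one recovers
\emph{pairs}. The range $\tau_{i-1}-\tau_i\geq2g-2$ is the one in which
$\cN_\tau$ is known to be smooth for arbitrary ranks, and it contains the
values which arise from Higgs bundles \cite{BGG,AGS}.

The additive topology of these spaces has been found by varying $\tau$.
Thaddeus \cite{Th} computed the Betti numbers for rank $2$ pairs.
Mu\~noz, Ortega and V\'azquez-Gallo \cite{MOV} computed their Hodge
numbers by adding up the contributions of the flip loci.
Garc\'{\i}a-Prada, Heinloth and Schmitt \cite{GHS,GH} gave recursions for
the motives of moduli of chains. For the rings, generators are provided
by the method of the diagonal class \cite{Be,Mk}. The relations are
classical for triples of rank $(1,1)$, where they are Macdonald's
relations for the symmetric products of $X$ \cite{Ma}. Symmetric products
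are also the new fixed components which enter the computation by Hausel
and Thaddeus \cite{HT} of the ring of the rank $2$ Higgs moduli space. We
know of no earlier complete set of relations for triples or chains of
arbitrary rank.

In this paper we find such a set. Let $\bA$ be the free
graded-commutative algebra on the K\"unneth components, of positive
degree, of the classes $c_j(E_i)$, $1\leq j\leq n_i$. As in \cite{EK}, it
is useful to add flags. Choose $p\in X$, and let $\mathfrak F$ be the
stack of stable chains with a full flag in each fibre $E_{i,p}$. Let
$\bA^{\rm fl}$ be obtained from $\bA$ by adjoining the Chern roots of
these fibres, and let $\pi_*:\bA^{\rm fl}\to\bA$ be integration over the
flags.

With suitable weights, specified in Section~\ref{sec:proof},
$\mathfrak F$ carries a universal stable chain $T$ of parabolic bundles.
A \emph{test chain} is a non-zero chain $A$ of coherent parabolic
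sheaves, with $\rk A_i\leq n_i$, such that
\begin{enumerate}
\item every non-zero quotient of $A$ has $\theta>0$;
\item every subchain $A'\subset A$ with $A'_0=0$ has $\theta\leq0$.
\end{enumerate}
The test chains of numerical class $\delta$ form a smooth stack
$\cG_\delta$ of finite type. Condition (1) gives $\Hom(A,T)=0$ and
condition (2) gives $\Ext^2(A,T)=0$. Therefore $\Ext^1(A,T)$ is a vector
bundle of rank $-\chi(A,T)$ on $\cG_\delta\times\mathfrak F$, and
\begin{equation}\label{eq:mum}
 c_j\bigl(-\RHom(A,T)\bigr)/a=0,\qquad j>-\chi(A,T),\quad
 a\in H_*(\cG_\delta).
\end{equation}
The Grothendieck--Riemann--Roch formula writes the left hand side as an
element of $\bA^{\rm fl}$. Let $I$ be the ideal generated by these
\emph{Mumford relations}.

\begin{theorem}\label{thm:main}
Suppose that $\tau_{i-1}-\tau_i>2g-2$ for all $i$, and that every
semistable chain of the given ranks and degrees is stable. Then the
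Mumford relations are complete:
$$
 H^*(\mathfrak F)\cong\bA^{\rm fl}/I,\qquad
 H^*(\cN_\tau)\cong\bA\big/\bigl(\pi_*I,\ c_1(E_{0,p})\bigr).
$$
\end{theorem}

The relation $c_1(E_{0,p})=0$ only normalizes the universal chain. The
boundary values $\tau_{i-1}-\tau_i=2g-2$ are covered too, since a small
change of $\tau$ does not alter $\cN_\tau$. Finitely many of the
relations \eqref{eq:mum} generate $I$, but we do not identify a minimal
set.

The proof follows the ideal of relations across the flips, starting at
large values of the parameter. At each flip some test chains start to
destabilize, and give new relations. Others cease to destabilize, and
their relations are lost. The difficulty is that certain combinations of
the lost relations remain true. We show by a residue identity
(Lemma~\ref{lem:exchange}) that these combinations are again Mumford
relations, attached to non-split extensions. This is why test chains are
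allowed to be unstable and to have torsion.

Several ingredients come from earlier work. Relations indexed by the
homology of a stack are used for sheaves on $\PP^2$ in \cite{KLMP}.
Generic parabolic weights are used to simplify the flips of triples in
\cite{GGM}, and the passage to large parameters appears in \cite{GH}. The
residue computation is of the kind that underlies Joyce's vertex
algebras \cite{Jo}.

Sections~\ref{sec:chains} and \ref{sec:ext} contain the facts on chains
and their extensions that we need. Section~\ref{sec:mum} develops the
algebra of Mumford relations. We cross a critical value in
Section~\ref{sec:flip}, treat large parameters in
Section~\ref{sec:large}, and prove Theorem~\ref{thm:main} in
Section~\ref{sec:proof}. The last section specializes to triples, pairs
and Higgs bundles.

\section{Moduli spaces of parabolic chains}\label{sec:chains}

Fix $N\geq1$. A \emph{parabolic sheaf} $E$ is a coherent sheaf on the
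$N$-th root stack of $X$ at $p$. Equivalently \cite{BV}, it is a periodic
sequence of maps of coherent sheaves $E^a\to E^{a-1}$, $a\in\ZZ$, with
$E^{a+N}=E^a(-p)$, in which the composite of $N$ consecutive maps is the
natural one. These sheaves form an abelian category of homological
dimension one. Serre duality holds, with a dualizing line bundle
$\omega\subset K_X(p)$.

For $1\leq a\leq N$, let $\gr_aE$ be the complex of vector spaces
$R\Gamma(\mathrm{Cone}(E^a\to E^{a-1}))$. Its Euler characteristic is the
\emph{multiplicity} $m_a(E)$, and $\sum m_a(E)=\rk E$. The \emph{class}
of $E$ consists of $\deg E^0$ and the $m_a(E)$. A torsion-free $E$ is a
bundle $E^0$ with a flag at $p$, whose graded pieces are the $\gr_aE$.

Write $M\mapsto M\langle a\rangle$ for the left adjoint of $E\mapsto E^a$,
and put $S_a=\cO\langle a\rangle/\cO\langle a-1\rangle$. Then
\begin{equation}\label{eq:adj}
 \RHom(M\langle a\rangle,E)=\RHom(M,E^a),\qquad
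 \RHom(S_a,E)=\gr_aE[-1].
\end{equation}
In K-theory, also for families, we have
\begin{equation}\label{eq:parhom}
 \RHom(F,E)=\RHom(F^0,E^0)-\sum_{a>b}(\gr_aF)^\vee\otimes\gr_bE .
\end{equation}
Given weights $0<w_1<\dots<w_N<1$, put $\deg E=\deg E^0+\sum w_am_a(E)$.
This degree is positive on non-zero torsion sheaves.

From now on a \emph{chain} $T=(T_r\to\dots\to T_0)$ consists of parabolic
sheaves, which may be zero. A \emph{parameter} is a pair $t=(w,\tau)$
with $\tau_{i-1}-\tau_i>2g-1$. We also use auxiliary numbers
$\kappa_1,\dots,\kappa_r$ with
\begin{equation}\label{eq:kappa}
 \tau_i\leq\kappa_i<\tau_{i-1}-(2g-1).
\end{equation}
The choice $\kappa_i=\tau_i$ is denoted $\kappa=\tau$. Put
$\theta(T)=\sum(\deg T_i-\tau_i\rk T_i)$.

\begin{definition}
A chain $T$ is
\begin{itemize}
\item \emph{positive} (resp.\ \emph{non-negative}) if all its non-zero
quotients have $\theta>0$ (resp.\ $\theta\geq0$);
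\item \emph{semistable} if it is non-negative and $\theta(T)=0$, and
\emph{stable} if in addition its non-zero proper subchains have
$\theta<0$;
\item \emph{tame} if $\sum_{i\geq1}(\deg T'_i-\kappa_i\rk T'_i)\leq0$ for
every subchain $T'$ with $T'_0=0$.
\end{itemize}
\end{definition}

These conditions are open in families. Positivity passes to quotients
and extensions, and tameness passes to subchains and extensions.
Semistable chains are torsion-free and tame. Chains whose maps are all
injective are tame.

The non-negative chains of a given class form a bounded family. Indeed,
let $F$ be a semistable quotient bundle of $T_i$. The images in $F$ of
the $T_j$, $j\geq i$, form a quotient chain, so $F$ has slope at least
$\tau_r$.

Let $\fN_\alpha(t)$ be the stack of semistable chains of class $\alpha$.
Call $\alpha$ \emph{admissible} if its total rank is positive, all its
multiplicities are $0$ or $1$, and $m_a(T_i)=m_b(T_j)=1$ with $i<j$
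implies $a<b$. The indices $a$ which occur are the \emph{labels} of
$\alpha$, and the label $a$ belongs to one term $T_{i(a)}$.

Suppose that $\theta(\alpha)=0$. A non-empty proper set $S$ of labels is
\emph{critical} if
$$
 \sum_{a\in S}(\tau_{i(a)}-w_a)\in\ZZ .
$$
Its complement is then critical as well. We say that $t$ is
\emph{generic} for $\alpha$ if there is no critical set. In that case
semistable chains of class $\alpha$ are stable.

\begin{lemma}\label{lem:flags}
Let $\alpha$ be admissible with all ranks positive. A torsion-free chain
$T$ of class $\alpha$ is the same as an ordinary chain of bundles
$E_i=T_i^0(ip)$, together with an arbitrary full flag in each $E_{i,p}$.
\end{lemma}

\begin{proof}
Let $a$ be the largest label of $T_{i-1}$. Then
\begin{equation}\label{eq:level}
 T_i^a=E_i(-ip),\qquad T_{i-1}^a=E_{i-1}(-ip).
\end{equation}
For $0\leq b\leq N$ we have $T_i^b\subset T_i^a$ and
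$T_{i-1}^a\subset T_{i-1}^b$. So any map between the two bundles in
\eqref{eq:level} extends uniquely to a map $T_i\to T_{i-1}$.
\end{proof}

\section{Extensions of chains}\label{sec:ext}

As for any category of quiver sheaves \cite{GK}, there is an exact
triangle
\begin{equation}\label{eq:rhom}
 \RHom(A,B)\to\bigoplus_{i\geq0}\RHom(A_i,B_i)\to
 \bigoplus_{i\geq1}\RHom(A_i,B_{i-1}).
\end{equation}
The following is a form of the vanishing argument of \cite{BGG,GH}.

\begin{lemma}\label{lem:ext2}
If $A$ is tame and $B$ is non-negative, then $\Ext^2(A,B)=0$. The same
holds for every $B$ if the maps of $A$ are injective.
\end{lemma}

\begin{proof}
By Serre duality, an element of $\Ext^2(A,B)^*$ is a collection of maps
$\psi_i:B_{i-1}\to A_i\otimes\omega$ commuting with the maps of the two
chains, where $\psi_0=\psi_{r+1}=0$. Let $F_i$ be the image of $\psi_i$.
The sheaves $A'_i=F_i\otimes\omega^{-1}$ form a subchain of $A$ with
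$A'_0=0$. This proves the second assertion.

The sheaves $B'_{i-1}=F_i$ form a quotient of $B$. If $A$ is tame, then
$A'$ has no torsion, and so $\deg F_i\leq\deg A'_i+(2g-1)\rk A'_i$. If
$\psi\neq0$, then \eqref{eq:kappa} gives
$$
 \theta(B')<\sum_{i\geq1}(\deg A'_i-\kappa_i\rk A'_i)\leq0 ,
$$
which is impossible for non-negative $B$.
\end{proof}

In particular $\fN_\alpha(t)$ is smooth. Suppose that $\alpha$ is
admissible and that semistability implies stability. Then the coarse
space $\cN_\alpha$ is smooth, and it is compact by semistable reduction
(see \cite{La} and \cite[\S7]{AHH}). Each label gives a line bundle of
weight one on $\fN_\alpha$. Hence $\cN_\alpha$ has a universal chain and
$\fN_\alpha=\cN_\alpha\times B\CC^*$.

\begin{lemma}\label{lem:AB}
Let $\cY,\cY',\cY''$ be open substacks of stacks of chains, such that
$\Ext^2$ vanishes between any two of their objects. Assume that
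$\Hom(A,Q)=0$ for $A\in\cY'$ and $Q\in\cY''$. Assume also that the stack
$\cZ$ of extensions
$$
 0\to A\to T\to Q\to0
$$
embeds as a closed substack of $\cY$. Then
$H^*(\cZ)=H^*(\cY'\times\cY'')$, and the Gysin sequence is short exact:
$$
 0\to H^{*+2\chi(A,Q)}(\cZ)\to H^*(\cY)\to H^*(\cY-\cZ)\to0 .
$$
A class on $\cY$ which vanishes on $\cY-\cZ$ and on the family of direct
sums $A\oplus Q$ is zero. The same holds for a finite disjoint union of
such substacks $\cZ$.
\end{lemma}

\begin{proof}
The stack $\cZ$ is a vector bundle stack over $\cY'\times\cY''$, and its
normal bundle is $\Ext^1(A,Q)$. The scalar automorphisms of $Q$ act on
this bundle with weight one. By the lemma of Atiyah and Bott
\cite[\S13]{AB}, its Euler class is not a zero divisor. All the
assertions follow.
\end{proof}

\section{Mumford relations}\label{sec:mum}

For any class $\alpha$, possibly with negative multiplicities, let
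$\DD_\alpha$ be the graded-commutative algebra generated by the symbols
of positive degree
$$
 \ch_j(T_i^0)/h\quad(h\in H_*(X)),\qquad \ch_j(\gr_aT_i).
$$
The only relations are linearity in $h$ and
$\sum_a\ch_j(\gr_aT_i)=\ch_j(T_i^0)/[p]$. Symbols of degree zero are the
numbers prescribed by $\alpha$, and those of negative degree are zero. A
family of chains of class $\alpha$ over $\cY$ gives a homomorphism
$\DD_\alpha\to H^*(\cY)$.

Let $A$ be a family of chains of class $\beta$ over a stack $\cA$. By
\eqref{eq:parhom}, \eqref{eq:rhom} and Grothendieck--Riemann--Roch,
$\ch\RHom(A,T)$ is a bilinear expression in the Chern characters of $A$
and $T$. It defines a series
$$
 c_z(A,T)=\sum_{j\geq0}c_j(-\RHom(A,T))\,z^{-\chi(\beta,\alpha)-j}
$$
with coefficients in $H^*(\cA)\otimes\DD_\alpha$. This series is
multiplicative in each argument. If $Ae^{-u}$ denotes the twist of $A$ by
a line bundle of first Chern class $-u$, then
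$$
 c_z(Ae^{-u},T)=c_z(A,Te^u)=c_{z+u}(A,T).
$$
Define $I_\alpha(\cA)\subset\DD_\alpha$ to be the ideal generated by the
slant products of $H_*(\cA)$ with the coefficients of the negative powers
of $z$. A product of polynomials is a polynomial. So, for the family of
direct sums,
\begin{equation}\label{eq:sum}
 I_\alpha(\cA\times\cA')\subset I_\alpha(\cA)+I_\alpha(\cA').
\end{equation}
Likewise $I_\alpha(\cA\times B\CC^*)=I_\alpha(\cA)$.

\begin{definition}
A \emph{test chain} for $\alpha$ at $(t,\kappa)$ is a non-zero positive
tame chain whose ranks are, term by term, at most those of $\alpha$. Let
$I_\alpha(t,\kappa)$ be the sum of the ideals $I_\alpha(\cA)$ over all
families of test chains. We say that \emph{completeness holds} at
$(t,\kappa)$ if $\DD_\alpha\to H^*(\fN_\alpha(t))$ is surjective with
kernel $I_\alpha(t,\kappa)$.
\end{definition}

If $A$ is a test chain and $T$ is semistable, then
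$\Hom(A,T)=\Ext^2(A,T)=0$. So $I_\alpha(t,\kappa)$ is always contained in
the kernel. Theorem~\ref{thm:main} will be deduced from the following
statement.

\begin{theorem}\label{thm:par}
Let $\alpha$ be admissible, with $\theta(\alpha)=0$, and let $t$ be
generic for $\alpha$. Then completeness holds at $(t,\tau)$, and hence at
$(t,\kappa)$ for every $\kappa$.
\end{theorem}

\subsection*{Torsion test chains}
For a parabolic sheaf $F$, let $P_i(F)$ be the chain with $F$ in
positions $i,\dots,0$, joined by identity maps. Then
$\RHom(P_i(F),T)=\RHom(F,T_i)$. If $F$ is torsion, $P_i(F)$ is positive
and tame for every parameter. Let $I^{\rm tor}_\alpha$ be the ideal given
by these chains for $F=S_a$ and for the family $F=\cO_x\langle0\rangle$,
$x\in X$.

By \eqref{eq:adj}, $I^{\rm tor}_\alpha$ imposes exactly the vanishing of
the Chern classes of $T_i^0$ and of $\gr_aT_i$ above their ranks. Looking
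at $c_0(\gr_aT_i)$ and $c_1(T_i^0)/[X]$, we obtain:

\begin{lemma}\label{lem:tor}
If $\alpha$ has a negative multiplicity, or a term of rank zero whose
class is not zero, then $1\in I^{\rm tor}_\alpha$. For any other
admissible $\alpha$, the quotient $\DD_\alpha/I^{\rm tor}_\alpha$ is the
algebra $\bA^{\rm fl}$ of its non-zero terms. In particular it is
noetherian. \qed
\end{lemma}

\subsection*{Residues}
Put $\gamma=\alpha-\beta$. For $a\in H_*(\cA)$ and $f\in\DD_\gamma[z]$,
define
$$
 \Phi_a(f)=\Res_z\bigl(c_z(A,T)\,f(T-Ae^{-z})\bigr)/a\ \in\DD_\alpha ,
$$
where $\Res_z$ is the coefficient of $z^{-1}$. The substitution
$f\mapsto f(T-Ae^{-z})$ is an isomorphism
$H^*(\cA)\otimes\DD_\gamma[z]\to H^*(\cA)\otimes\DD_\alpha[z]$. Therefore
the elements $\Phi_a(f)$ span $I_\alpha(\cA)$.

These elements have a geometric meaning. Let $K=[K^0\to K^1]$ be a complex
of vector bundles on a smooth stack. The stack $\PP(K)$ of lines in its
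kernel is the zero locus of a section of $K^1(1)$ on $\PP(K^0)$. If it has
the expected dimension, the push-forward of $c_1(\cO(1))^k$ from $\PP(K)$
is
\begin{equation}\label{eq:porteous}
 c_{k+1-\rk K}(-K)=\Res_z\sum_jc_j(-K)\,z^{k-\rk K-j}.
\end{equation}

\begin{lemma}\label{lem:gysin}
In Lemma~\ref{lem:AB}, suppose that $\cY'=\cN_\beta\times B\CC^*$ with
$\cN_\beta$ compact. Suppose that every non-zero map $A\to T$, with
$A\in\cN_\beta$ and $T\in\cY$, is injective with cokernel in $\cY''$. If
$a=h\cap[\cN_\beta]$, then $\Phi_a(f)$ maps to the Gysin image of
$$
 h\cdot f\in H^*(\cN_\beta)[z]\otimes H^*(\cY'')=H^*(\cZ).
$$
In particular, if $\DD_\gamma\to H^*(\cY'')$ is surjective, then
$I_\alpha(\cN_\beta)$ maps onto the kernel of
$H^*(\cY)\to H^*(\cY-\cZ)$.
\end{lemma}

\begin{proof}
Take $K=\RHom(A,T)$ on $\cN_\beta\times\cY$. Then $\PP(K)=\cZ$, with
universal subchain $A\otimes\cO(-1)$. Its expected dimension relative to
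$\cY$ is
$$
 (1-\chi(\beta,\beta))+\chi(\beta,\alpha)-1=\chi(\beta,\gamma),
$$
which is the actual one. Now apply \eqref{eq:porteous}.
\end{proof}

The next lemma describes what $\Phi_a$ does to the Mumford relations of
the quotient. It is an identity in $\DD_\alpha$, and involves no stability
condition on $T$.

\begin{lemma}\label{lem:exchange}
Let $A'$ be a family over $\cA'$ with $\Hom(A',A)=\Ext^2(A',A)=0$ at all
points of $\cA\times\cA'$. Let $\cA''=\PP(\Ext^1(A',A))$, with its family
of non-split extensions
$$
 0\to A\to A''\to A'\otimes\cO(-1)\to0 .
$$
Then, for all $a\in H_*(\cA)$,
$$
 \Phi_a\bigl(I_\gamma(\cA')[z]\bigr)\subset
 I_\alpha(\cA')+I_\alpha(\cA'').
$$
\end{lemma}

\begin{proof}
Since $V=\Ext^1(A',A)$ is a vector bundle, $e(u)=c_u(A',A)$ is a monic
polynomial. Denote by $Q$ the formal chain of class $\gamma$. It is enough
to treat
$$
 f=f_0\cdot\Res_y\bigl(y^lc_y(A',Q)\bigr)/a',\qquad
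 f_0\in\DD_\gamma[z],\quad l\geq0,\quad a'\in H_*(\cA').
$$
We have $c_y(A',T-Ae^{-z})=c_y(A',T)/e(y-z)$, expanded for $|y|>|z|$. So,
up to sign, $\Phi_a(f)$ is the slant product with $a\times a'$ of
$$
 \Res_z\Res_y\ \frac{P(y,z)\,c_z(A,T)\,c_y(A',T)}{e(y-z)},
 \qquad |y|>|z|,
$$
where $P$ is a polynomial in $y$ and $z$. In each cohomological degree the
integrand is a rational function with poles only along $y=0$, $z=0$ and
$y=z$. Move the contour for $y$ to the region $|y|<|z|$. This gives two
terms.

In the first, $1/e(y-z)$ is expanded in non-negative powers of $y$. Only
the negative powers of $y$ in $c_y(A',T)$ contribute to the residue. Hence
this term lies in $I_\alpha(\cA')$.

The second is the residue along $y=z$. Setting $y=z+u$, it is
$$
 \Res_z\Res_u\ \frac{P(z+u,z)\,c_z(A+A'e^{-u},T)}{e(u)} .
$$
The operation $G\mapsto\Res_uG(u)/e(u)$ is integration along the fibres of
$\PP(V)$, with $u=c_1(\cO(1))$. On $\PP(V)$ we have $A''=A+A'e^{-u}$ in
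K-theory. Fibre integration followed by evaluation on $a\times a'$ is
evaluation on a homology class of $\cA''$. Hence the second term lies in
$I_\alpha(\cA'')$.
\end{proof}

\section{Relations and flip loci}\label{sec:flip}

Fix an admissible class $\alpha$. In this section we assume
Theorem~\ref{thm:par} for classes of smaller total rank, and we consider
only parameters with $\theta(\alpha)=0$.

On torsion-free chains of bounded rank, $\theta$ takes finitely many
values modulo $\ZZ$. So a small change of the parameter preserves the sign
of every non-zero value. The same is true of the function which defines
tameness.

\begin{proposition}\label{prop:wall}
Suppose that $t$ has at most one complementary pair of critical sets. Let
$(t_\pm,\kappa_\pm)$ be sufficiently close to $(t,\kappa)$, with $t_\pm$
generic.
\begin{enumerate}
\item Completeness at $(t_+,\kappa_+)$ implies completeness at
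$(t,\kappa)$.
\item Suppose that chains which are tame at $(t,\kappa)$ are tame at
$(t_-,\kappa_-)$. Then completeness at $(t,\kappa)$ implies completeness
at $(t_-,\kappa_-)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the flip locus.}
If there are critical sets, let $B$ be the set of classes $\beta$ whose
labels form a critical set, with $\theta(\beta)=0$ and
$\theta_+(\beta)>0$. Otherwise put $B=\emptyset$. All classes in $B$ have
the same labels. For $\beta\in B$, the parameter $t$ is generic for
$\beta$ and for $\gamma=\alpha-\beta$.

The complement of $\fN_\alpha(t_+)$ in $\fN_\alpha(t)$ consists of the
extensions of a stable chain $Q$ of class $\gamma$ by a stable chain $A$
of class $\beta\in B$. Any non-zero map from such an $A$ to a semistable
chain is injective with semistable cokernel. Moreover $\Hom(A,Q)=0$,
because the labels differ, and so the subchain $A$ is unique. The
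complement is thus a finite disjoint union of closed substacks $\cZ_\beta$
to which Lemmas~\ref{lem:AB} and \ref{lem:gysin} apply. By the inductive
assumption, $\DD_\gamma\to H^*(\fN_\gamma(t))$ is onto. It follows that
$\DD_\alpha\to H^*(\fN_\alpha(t))$ is onto.

The same description applies to $t_-$. It shows that $H^*(\fN_\alpha(t_-))$
is the quotient of $H^*(\fN_\alpha(t))$ by the ideals
$I_\alpha(\cN_\beta)$ with $\theta(\beta)=0$ and $\theta_-(\beta)>0$.
Under the hypothesis of (2), these stable chains are test chains at
$(t_-,\kappa_-)$, and so are all the test chains at $(t,\kappa)$. This
proves (2). It remains to find the kernel in (1).

\emph{Step 2: splitting the test chains.}
Put $I^0=I_\alpha(t,\kappa)$. Let $\cG^+$ be the stack of chains, of ranks
at most those of $\alpha$, which are positive at $t_+$ and tame at
$(t,\kappa)$. It contains the test chains at $(t_+,\kappa_+)$ and at
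$(t,\kappa)$. Its objects are non-negative at $t$, so $\Ext^2$ vanishes
between any two of them. Let $\mathfrak M_\delta\subset\cG^+$ be the
substack of $t$-semistable chains of class $\delta$.

The Harder--Narasimhan filtration at $t$ writes each $A\in\cG^+$ uniquely
as an extension
$$
 0\to A^{>}\to A\to A^{=}\to0 ,
$$
with $A^{>}$ positive and $A^{=}$ semistable at $t$. Here $A^{>}$ is zero
or a test chain at $(t,\kappa)$, and $A^{=}$ lies in some
$\mathfrak M_\delta$. Conversely, all extensions of this form, with the
allowed ranks, lie in $\cG^+$.

Stratify $\cG^+$ by the total rank of $A^{=}$, and apply
Lemma~\ref{lem:AB} to the strata in turn. We find that the homology of the
open substack $\{\rk A^{=}\leq\rho\}$ is spanned by that of the families
of direct sums $A^{>}\oplus A^{=}$ which it contains. By \eqref{eq:sum},
every family $\cA$ in this open substack satisfies
\begin{equation}\label{eq:split}
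 I_\alpha(\cA)\subset I^0+\sum_{0<\rk\delta\leq\rho}
 I_\alpha(\mathfrak M_\delta).
\end{equation}

We shall use the following observation. Let $A\in\mathfrak M_\delta$, let
$A'$ be positive at $t$, and let $A''$ be a non-split extension of $A'$ by
$A$. Then
\begin{equation}\label{eq:proper}
 (A'')^{=}\ \text{is a quotient of $A$ by a non-zero subchain.}
\end{equation}
Indeed, the cokernel of $A\to(A'')^{=}$ is a semistable quotient of $A'$,
so it is zero. If the map were also injective, the extension would split.

\emph{Step 3: discarding the classes $\delta\notin B$.}
Let $\delta\neq0$, $\delta\notin B$ and
$\mathfrak M_\delta\neq\emptyset$. Since $\theta_+(\delta)>0$, we have
$\delta\neq\alpha$. So $\alpha-\delta$ either has a negative multiplicity
or is a non-zero class of rank zero. By Lemma~\ref{lem:tor},
$\DD_{\alpha-\delta}=I^{\rm tor}_{\alpha-\delta}$.

Lemma~\ref{lem:exchange}, with $A'$ running over the torsion test chains,
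therefore applies to every element $\Phi_a(f)$ of
$I_\alpha(\mathfrak M_\delta)$. The resulting families $\cA''$ lie in
$\cG^+$, and $\rk(A'')^{=}<\rk\delta$ by \eqref{eq:proper}. Induction on
$\rk\delta$ and \eqref{eq:split} now give
\begin{equation}\label{eq:plus}
 I_\alpha(t_+,\kappa_+)\subset I^0+\sum_{\beta\in B}I_\alpha(\cN_\beta).
\end{equation}

\emph{Step 4: the surviving relations.}
Let $F\in\DD_\alpha$ vanish on $\fN_\alpha(t)$. It vanishes on
$\fN_\alpha(t_+)$, so by \eqref{eq:plus} we can write
$$
 F=F_0+\sum_{\beta\in B}\sum_a\Phi_a(f_{\beta,a}),\qquad F_0\in I^0,
$$
where $a$ runs over a basis of $H_*(\cN_\beta)$. Both $F$ and $F_0$ vanish
on $\fN_\alpha(t)$, and the Gysin map from $\bigsqcup\cZ_\beta$ is
injective. By Lemma~\ref{lem:gysin}, each $f_{\beta,a}$ maps to zero in
$H^*(\fN_\gamma(t))[z]$. The inductive assumption gives
$f_{\beta,a}\in I_\gamma(t,\kappa)[z]$.

Apply Lemma~\ref{lem:exchange} with $A\in\cN_\beta$ and $A'$ a test chain
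for $\gamma$. The chain $A'$ is also a test chain for $\alpha$. The
extension $A''$ is tame and non-negative, and its ranks are at most those
of $\beta+\gamma=\alpha$. As $A$ is stable, \eqref{eq:proper} gives
$(A'')^{=}=0$. So $A''$ is a test chain for $\alpha$ at $(t,\kappa)$. Hence
$\Phi_a(f_{\beta,a})\in I^0$, and $F\in I^0$.
\end{proof}

\section{Large values of the parameter}\label{sec:large}

Let $\alpha$ be admissible, with ranks $n_i$ and with $\theta(\alpha)=0$.
Assume that $n_0>0$, that the terms of rank zero have class zero, and that
$1,w_1,\dots,w_N$ are linearly independent over $\QQ$. For $s\geq0$ put
\begin{equation}\label{eq:path}
 \tau_i(s)=\tau_i-s\lambda_i,\qquad
 \kappa_i(s)=\tau_i-s\bigl(i-\tfrac12\bigr),
\end{equation}
where $\lambda_i=i$ for $i\geq1$ and $\lambda_0=-\sum in_i/n_0$. Write
$t(s)=(w,\tau(s))$, and let $\theta_s$ be the corresponding function. Then
$\theta_s(\alpha)=0$ and \eqref{eq:kappa} holds for all $s$. The class of
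tame chains grows as $s$ decreases.

\begin{proposition}\label{prop:large}
Completeness holds at $(t(s),\kappa(s))$ for all large $s$.
\end{proposition}

We first find the relations for torsion sheaves. Let $\Coh_m$ be the stack
of torsion sheaves $C$ of length $m\geq0$ on $X$. Let $\DD_m$ be the free
algebra on the K\"unneth components of $\ch C$ of positive degree.

\begin{lemma}\label{lem:coh}
The map $\DD_m\to H^*(\Coh_m)$ is surjective. Its kernel is generated by
the classes $c_j(\RHom(M,C))/a$, where $j>m$, $M$ is a Poincar\'e bundle
over $\mathrm{Pic}^kX$, $k\in\ZZ$, and $a\in H_*(\mathrm{Pic}^kX)$.
\end{lemma}

\begin{proof}
Put $R=H^*(X)[z]$. Restriction to direct sums of skyscraper sheaves
identifies $H^*(\Coh_m)$ with the invariants of the symmetric group in
$R^{\otimes m}$ (see \cite{He}). The generators of $\DD_m$ can be indexed
by linear symbols $P(f)$, $f\in R$, with $P(1)=m$, where $P(f)$ maps to
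the power sum $\sum_kf^{(k)}$.

Define graded-symmetric expressions by $e(\emptyset)=1$ and
\begin{equation}\label{eq:newton}
 e(f_1,\dots,f_j)P(h)=e(f_1,\dots,f_j,h)+
 \sum_l\pm\,e(f_1,\dots,f_lh,\dots,f_j),
\end{equation}
with Koszul signs. The element $e(f_1,\dots,f_j)$ maps to the sum of the
products $f_1^{(k_1)}\cdots f_j^{(k_j)}$ over distinct indices. Consider
the monomials $z^bu\neq1$, with $u$ in a standard basis of $H^*(X)$. The
$e$'s with such entries, no odd entry being repeated, form a basis of
$\DD_m$. Those with $j\leq m$ map to a basis of the invariants. So the map
is onto, and its kernel is spanned by those with $j>m$.

Let $J$ be the ideal in the statement. Normalize $M$ so that
$c_1(M)=k[p]+\xi$, with $\xi\in H^1(\mathrm{Pic}^kX)\otimes H^1(X)$. For
$f=z-k[p]-\xi$ we have $j!\,c_j(\RHom(M,C))=e(f,\dots,f)$. Extracting
coefficients in $k$ and $\xi$, we see that $J$ is generated by the $e$'s
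with $j>m$ whose entries are all \emph{simple}. Here an entry is simple if
it equals $z$ or is a basis element of $H^{>0}(X)$.

For the other $e$'s with $j>m$, use induction first on the number of
non-simple entries, and then on the least exponent of $z$ among them.
Write an entry with this least exponent as $zh$, and apply
\eqref{eq:newton} to $e(f_1,\dots,f_{j-1},z)P(h)$. The desired element
$e(f_1,\dots,f_{j-1},zh)$ occurs with coefficient $1+\#\{l:f_l=z\}$. All
the other terms lie in $J$ by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
If some test chain $A$ has $\chi(A,\alpha)>0$, then the Mumford ideal
contains $c_0=1$, and completeness holds. This deals with the first two
cases below.

\emph{Case 1: $n_i>n_{i-1}$ for some $i$.}
Let $A$ be a parabolic line bundle $M$ placed in position $i$, with
$\tau_i(s)<\deg M\leq\tau_i(s)+1$. It is a test chain for $s\geq2$, and
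$$
 \chi(A,T)=\chi(M,T_i)-\chi(M,T_{i-1})\to+\infty\qquad(s\to\infty).
$$

In the remaining cases $n_0\geq\dots\geq n_q>0$, and the other terms are
zero.

\emph{Case 2: $n_q<n_0$.}
Now $\sum_{i\leq q}\lambda_i=\sum_{i\leq q}i(n_0-n_i)/n_0>0$. So the mean
$\bar\tau$ of $\tau_0(s),\dots,\tau_q(s)$ tends to $-\infty$. Take
$A=P_q(M)$ with $\bar\tau<\deg M\leq\bar\tau+1$. This chain is tame, and it
is positive because the $\tau_i(s)$ decrease with $i$. Moreover
$\chi(A,T)=\chi(M,T_q)\to+\infty$.

\emph{Case 3: $n_0=\dots=n_q=n$} (possibly $q=0$).
Let $\cP_\alpha$ be the smooth stack of torsion-free chains of class
$\alpha$ with injective maps. We first show that, for large $s$,
$H^*(\cP_\alpha)$ is a quotient of $\DD_\alpha$ by Mumford relations. By
Lemmas~\ref{lem:flags} and \ref{lem:tor}, the flags are accounted for by
$I^{\rm tor}_\alpha$. So we may work with the ordinary bundles
$E_q\subset\dots\subset E_0$.

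For the stack of bundles $E_q$, the cohomology is pure and the only
relations are those of $I^{\rm tor}_\alpha$, by \cite{AB}. Let
$\mathcal B$ be the stack of chains $E_q\subset\dots\subset E_i$, and
assume that its cohomology is pure and has been presented. Put
$m=\deg E_{i-1}-\deg E_i$, and suppose for the moment that $m\geq0$. The
stack $\cY$ of extensions
$$
 0\to E_i\to E_{i-1}\to C\to0,\qquad C\in\Coh_m ,
$$
is a vector bundle over $\mathcal B\times\Coh_m$. Its cohomology is
therefore pure, and the new relations are those of Lemma~\ref{lem:coh}.

Let $\cY^\circ\subset\cY$ be the locus where $E_{i-1}$ is locally free. Its
complement is the image of the proper map from
$\cZ=\PP(\RHom(\cO_x,E_{i-1}))$, where $x$ varies in $X$. The stack $\cZ$
parametrizes extensions of a sheaf of length $m-1$ by $E_i\oplus\cO_x$. It
is a vector bundle stack over
$\mathcal B\times X\times B\CC^*\times\Coh_{m-1}$, and it has the expected
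relative dimension $-n$. Its cohomology is generated by $H^*(X)$,
$c_1(\cO(1))$ and $\DD_\alpha$.

By the theory of weights \cite{De}, the kernel of
$H^*(\cY)\to H^*(\cY^\circ)$ is the push-forward of $H^*(\cZ)$, and the
image is the pure part. By \eqref{eq:porteous}, this kernel comes from
$I^{\rm tor}_\alpha$. The cohomology of $\cY^\circ$ is pure, because
$\cY^\circ$ is smooth and is the image of a proper map from the stack of
$m$ successive elementary modifications of $E_i$. That stack is a tower of
projective bundles over $\mathcal B\times X^m$. This completes the passage
from $E_i$ to $E_{i-1}$.

The relations of Lemma~\ref{lem:coh} are Mumford relations. Indeed, let
$a$ be as in \eqref{eq:level}, and let $A$ be $M\langle a\rangle$ in
position $i$. Then $-\RHom(A,T)=\RHom(M,C(-ip))$. As
$\DD_\alpha/I^{\rm tor}_\alpha$ is noetherian, only the Chern classes $c_j$
with $j\leq j_0$ are needed, for some $j_0$. They are polynomials of degree
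at most $j_0$ in $k=\deg M$, so any $j_0+1$ values of $k$ suffice. The
chain $A$ is a test chain when its degree lies in
$(\tau_i(s),\kappa_i(s)]$, an interval of length $s/2$. Thus all these
relations are available for large $s$. If $m<0$, the same test chains give
the relation $1=0$, and we are done.

It remains to pass from $\cP_\alpha$ to $\fN_\alpha(t(s))$. Call a subchain
\emph{balanced} if it has the form $(F\cap T_i)_i$ for a subbundle
$F\subset T_0$. Its slope $\theta_s/\rk F$ does not depend on $s$. Call $T$
\emph{limit stable} if its non-zero proper balanced subchains have smaller
slope than $T$.

For large $s$, semistability and stability are both equivalent to being
injective and limit stable. In fact, if $T$ is semistable and
$T_i\to T_{i-1}$ has a kernel of rank $k>0$, then the inequalities for the
kernel and the cokernel give
$$
 k(\tau_{i-1}(s)-\tau_i(s))\leq\deg T_{i-1}-\deg T_i ,
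$$
which fails for large $s$. A balanced subchain cannot have the same slope
as $T$, by the independence of the weights. Conversely, subchains of limit
stable chains have degrees bounded above. If their ranks
$n'_0\geq\dots\geq n'_q$ are not all equal, then $\sum\lambda_in'_i<0$, so
they have $\theta_s<0$ for large $s$.

Stratify $\cP_\alpha$ by the largest slope $\mu$ of a balanced subchain.
The values of $\mu$ are discrete, and the codimension of the strata tends
to infinity. By the independence of the weights, $\mu$ determines the
labels of such a subchain. So the subchain $A$ of slope $\mu$ is unique and
limit stable. Its class $\beta$ takes finitely many values. By the previous
paragraph, applied after adding a constant to all the $\tau_i$, the limit
stable chains of class $\beta$ have a compact moduli space $\cN_\beta$. If
$\mu>0$, they are test chains for large $s$.

The stratum of slope $\mu>0$ is closed in $\cP_\alpha^{\leq\mu}$. It
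consists of the extensions of chains $Q\in\cP_{\alpha-\beta}^{<\mu}$ by
chains $A\in\cN_\beta$. Any non-zero map from $A$ to a chain of
$\cP_\alpha^{\leq\mu}$ is an isomorphism onto a balanced subchain. Applying
Lemma~\ref{lem:AB} to the strata, for every class, shows that
$\DD_{\alpha-\beta}\to H^*(\cP_{\alpha-\beta}^{<\mu})$ is onto. Then
Lemma~\ref{lem:gysin} shows that the cohomology of the limit stable locus
is the quotient of $H^*(\cP_\alpha)$ by the ideals $I_\alpha(\cN_\beta)$
with $\mu>0$. Since $H^*(\cP_\alpha)$ is noetherian, finitely many $\beta$
suffice, and one large value of $s$ serves for all of them.
\end{proof}

\section{Cohomology rings of the moduli spaces of chains}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
We use induction on the total rank, and then on $r$. By
Lemma~\ref{lem:tor}, we may assume that the terms of rank zero have class
zero.

Suppose first that $n_0=0$. Modulo $I^{\rm tor}_\alpha$, the classes of
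$T_0$ vanish. By induction, a complete set of relations is given by the
test chains $A=(A_r\to\dots\to A_1)$ for the shorter chain. These satisfy
the tameness inequality only for subchains with $A'_1=0$, so we must modify
them.

Let $\cA$ be a bounded family of such chains, let $a\in H_k(\cA)$, and put
$\rho=\rk A_1$. For a divisor $D$ of large degree, the maps
$\cO(-D)\langle0\rangle^{\oplus\rho}\to A_1$ form a vector bundle over
$\cA$. The codimension of the non-injective maps tends to infinity with
$\deg D$, as one sees by evaluating at many points. So $a$ lifts to the
open substack of injective maps.

On this substack, let $A_0$ be the cokernel, a torsion sheaf, and put
$\tilde A=(A_r\to\dots\to A_1\to A_0)$. The chain $\tilde A$ is positive. A
subchain with $A'_0=0$ has $A'_1\subset\cO(-D)\langle0\rangle^{\oplus\rho}$.
Either $A'_1=0$, or $A'_1$ has very negative degree, and in both cases
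$\theta(A')\leq0$. So $\tilde A$ is a test chain. As the classes of $T_0$
vanish, it gives the same relations as $A$.

Now suppose that $n_0>0$. By Proposition~\ref{prop:wall}~(1), we may replace
$t$ by any sufficiently close generic parameter. Choose the weights
algebraically independent over $\QQ(\tau_1,\dots,\tau_r)$, and adjust
$\tau_0$ so that $\theta(\alpha)=0$. Then a rational combination
$\sum c_a(\tau_{i(a)}-w_a)$ over the labels is rational only if all the
$c_a$ are equal.

It follows that each point of the path \eqref{eq:path} has at most one
complementary pair of critical sets. For if $S$ and $S'$ are both critical
at $s$, eliminating $s$ gives a linear dependence between the indicator
functions of $S$, of $S'$ and of the set of all labels. This forces $S'$ to
be $S$ or its complement.

By Proposition~\ref{prop:large}, completeness holds at some large generic
$s_0$. Consider the classes of torsion-free chains with ranks at most those
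of $\alpha$, on which $\theta_s$ is not constant in $s$. There are finitely
many $s\in[0,s_0]$ at which $\theta_s$ vanishes on one of them. Between
these values, neither $\fN_\alpha(t(s))$ nor positivity changes, and the
Mumford ideal can only grow as $s$ decreases. So completeness persists. At
each of these values we apply both parts of Proposition~\ref{prop:wall}. We
arrive at $s=0$, where $\kappa=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $N=\sum n_i$. Give the first $n_0$ labels to $E_0$, the next $n_1$ to
$E_1$, and so on. By Lemma~\ref{lem:flags}, a chain with full flags is a
parabolic chain $T$ of an admissible class $\alpha$, with
$T_i^0=E_i(-ip)$. Choose small general weights, and set
$$
 \tau'_i=\tau_i-i+\frac1N\sum_aw_a .
$$
Then $\tau'_{i-1}-\tau'_i>2g-1$, and $t=(w,\tau')$ is a generic parameter
with $\theta(\alpha)=0$. The test chains of the introduction are those at
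$(t,\tau')$.

On saturated subchains, the parabolic function $\theta$ differs from the
ordinary one by an amount which tends to zero with the weights. As there
are no strictly semistable chains, $\mathfrak F=\fN_\alpha(t)$. Now
Theorem~\ref{thm:par} and Lemma~\ref{lem:tor} give
$H^*(\mathfrak F)=\bA^{\rm fl}/I$.

The stack $\mathfrak F$ is a flag bundle over the stack $\fN$ of ordinary
stable chains. The map $\pi_*$ is $\bA$-linear and compatible with
integration along the fibres, and $\pi_*u=1$ for some $u$. So
$\bA\to H^*(\fN)$ is onto and kills $\pi_*I$. If $f$ lies in its kernel,
then $fu\in I$ and $f=\pi_*(fu)$. Hence $H^*(\fN)=\bA/\pi_*I$.

Finally, $\fN$ is a $\CC^*$-gerbe over $\cN_\tau$, and $\det E_{0,p}$ has
non-zero weight. Therefore $H^*(\fN)=H^*(\cN_\tau)[c_1(E_{0,p})]$, and the
second formula follows.
\end{proof}

\section{Triples, pairs and Higgs bundles}

When there are no strictly semistable chains, $\cN_\tau$ is unchanged by a
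small variation of $\tau$. So if $\tau_{i-1}-\tau_i\geq2g-2$, we can enlarge
these differences slightly and apply Theorem~\ref{thm:main}.

\begin{corollary}
The Mumford relations present the cohomology ring of the moduli space of
$\sigma$-stable triples of ranks $(n_0,n_1)$ and degrees $(d_0,d_1)$,
whenever $\gcd(n_0,n_1,d_0+d_1)=1$ and $\sigma\geq2g-2$ is not a critical
value.
\end{corollary}

\begin{proof}
Under these hypotheses semistability implies stability \cite{BGG}.
\end{proof}

For ranks $(n,1)$ and degrees $(d,0)$, the moduli space of triples is the
product of the Jacobian with the moduli space of pairs of rank $n$ and
degree $d$ (see \cite{MOV} for $n=2$). The ring of the latter is obtained
by setting the degree one classes of the line bundle equal to zero. Stable
pairs exist only for $\sigma>d/n$. So for $d\geq n(2g-2)$ the corollary
covers every chamber.

\begin{corollary}
Let $F$ be a connected component of the fixed locus of $\CC^*$ on the moduli
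space of stable Higgs bundles of coprime rank and degree, of type
$(n_i,d_i)$. Then $F$ is open and closed in the fixed locus of that type,
and the cohomology ring of this locus is presented by the Mumford relations
of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
The fixed points of a given type are the Higgs bundles $\bigoplus V_i$ with
Higgs field $V_i\to V_{i-1}\otimes K_X$. Setting $E_i=V_i\otimes K_X^{-i}$
identifies them with the stable chains for a parameter with
$\tau_{i-1}-\tau_i=2g-2$ (see \cite{GHS}). By coprimality there are no
strictly semistable chains.
\end{proof}

\end{document}
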